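# A short proof of existence and uniqueness for the temperature of a body heated by radiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jang and Velázquez studied the stationary temperature of a convex body in which heat is transported only by radiation, with frequency-dependent absorption and scattering. We give a one-page proof of their main existence theorem, using only Minkowski's integral inequality, a geometric series and monotone convergence. The coefficients may be unbounded, the scattering kernel is arbitrary, and our condition on the incoming radiation is necessary as well as sufficient. The same estimate also gives uniqueness.

## 1. Introduction

### The problem

Let $\Omega\subset\mathbb R^3$ be a bounded convex domain of diameter $D$. Let $\Gamma_-$ be the set of pairs $(y,n)\in\partial\Omega\times\mathbb S^2$ such that $n$ points into $\Omega$ at $y$. The unknowns are the temperature $T(x)\ge0$ and the intensity $I_\nu(x,n)\ge0$ at frequency $\nu>0$. They satisfy

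$$
n\cdot\nabla_x I_\nu+(a_\nu+s_\nu)I_\nu=a_\nu B_\nu(T)+s_\nu K_\nu I_\nu,
\qquad I_\nu|_{\Gamma_-}=g_\nu, \tag{1}
$$

$$
\nabla_x\cdot\mathcal F:=\int_0^\infty\!\!\int_{\mathbb S^2}n\cdot\nabla_xI_\nu\,dn\,d\nu=0. \tag{2}
$$

Here $B_\nu(t)=c_1\nu^3/(e^{c_2\nu/t}-1)$ is Planck's function. It increases continuously from $B_\nu(0)=0$ to $\infty$. The scattering operator is

$$
K_\nu u(x,n)=\int_{\mathbb S^2}K_\nu(n,n')\,u(x,n')\,dn',
\qquad \int_{\mathbb S^2}K_\nu(n,n')\,dn=1. \tag{3}
$$

The absorption coefficient $a_\nu$, the scattering coefficient $s_\nu$, the kernel and the datum $g$ are finite, nonnegative Borel functions. Put

$$
\sigma_\nu=a_\nu+s_\nu,\qquad E_\nu(t)=a_\nu B_\nu(t),\qquad f(t)=\int_0^\infty E_\nu(t)\,d\nu .
$$

As in [1], we assume that $f$ is increasing, meaning real-valued and strictly increasing. By dominated and monotone convergence, $f$ is then a homeomorphism of $[0,\infty)$.

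### Previous results

The main theorem of Jang and Velázquez [1, Theorem 6.1] states that, when $\partial\Omega$ is $C^1$, problem (1)–(2) has a solution with $f(T)\in L^\infty(\Omega)$. Their proof constructs a Green function and expands it in a Duhamel series. It estimates the size and the modulus of continuity of each term, and then applies the Arzelà–Ascoli and Schauder theorems. The statement does not specify a size condition on $g$, but one is needed (Example 4 below).

Uniqueness of the temperature is obtained in [1] only without scattering. This is done in Theorems 3.1 and 3.2 and, by an entropy argument for Planckian data, in Theorem 5.3.

Demattè, Jang and Velázquez [2] extend existence to a class of bounded temperature-dependent coefficients. They use regularization, Schauder's theorem and a compactness theorem for line integrals.

The simplest earlier approach we know is the monotone iteration of Golse and Pironneau. They treat a slab in [3, 4], and a three-dimensional body with heat conduction and isotropic scattering in [5]. Pironneau and Tournier [6] use the same iteration without conduction and with anisotropic scattering. The existence theorems in [3, 5] assume bounded coefficients and data dominated by a Planck function. The iterates are bounded either by a Planckian supersolution or by a contraction constant that is uniform in $\nu$. Neither is available in the generality of [1, Theorem 6.1]. Uniqueness in [3–5] is a separate and longer argument, based on Mercier's accretivity method [7]. For related problems with conduction, see also Amosov [8].

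### What is new

We prove one linear estimate, at each fixed frequency, in a mixed norm with exponent $p\in\{1,\infty\}$. The case $p=\infty$ gives existence and the case $p=1$ gives uniqueness. The proof needs no Green function, continuity estimate, compactness, integration by parts or entropy. It also needs no Planckian bound on the data and no uniformity in $\nu$.

Besides the shorter proof, the following results are new to our knowledge:

- a necessary and sufficient condition on $g$ for the conclusion of [1, Theorem 6.1];
- uniqueness and comparison in the full generality of that theorem;
- existence, in the same generality, for all data of finite incoming flux.

The monotone iteration is taken from [3–5]. Comparing solutions in $L^1$ goes back to [7] and is used in [1, Theorem 3.2]. The escape factor $e^{-\sigma_\nu D}$ is familiar from linear transport theory; see Egger and Schlottbom [9]. A bound like the last inequality of (7), for $p=\infty$, is derived term by term in [1, §6], and the corresponding mixed norm appears in passing in [1, §2]. No result of these papers is used below.

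## 2. The theorem

Write $\langle u\rangle=\frac1{4\pi}\int_{\mathbb S^2}u\,dn$, and let $\tau=\tau(x,n)=\sup\{r>0:x-rn\in\Omega\}\le D$. Define

$$
\gamma_\nu(x,n)=e^{-\sigma_\nu\tau}g_\nu(x-\tau n,n),\qquad
R_\nu u(x,n)=\int_0^{\tau}e^{-\sigma_\nu r}u(x-rn,n)\,dr .
$$

On each chord of $\Omega$, equation (1) is an ordinary differential equation with initial value $g_\nu$. Averaging (1) in $n$ and using (3) gives

$$
\langle n\cdot\nabla_xI_\nu\rangle=E_\nu(T)-a_\nu\langle I_\nu\rangle. \tag{4}
$$

So (1)–(2) take the usual integral form

$$
I_\nu=\gamma_\nu+R_\nu\big(E_\nu(T)+s_\nu K_\nu I_\nu\big),
\qquad f(T)=\int_0^\infty a_\nu\langle I_\nu\rangle\,d\nu. \tag{5}
$$

A *solution* is a pair $(T,I)$ of nonnegative, a.e. finite, measurable functions that satisfies (5) a.e., with $I_\nu\in L^1(\Omega\times\mathbb S^2)$ and $E_\nu(T)\in L^1(\Omega)$ for a.e. $\nu$. By Fubini's theorem, $I_\nu$ is then absolutely continuous on almost every chord and takes the value $g_\nu$ at its entry point. Thus (1) and (2) hold a.e.

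Every solution satisfies $I_\nu\ge\gamma_\nu$. We therefore lose nothing by assuming throughout that $\gamma_\nu$ is integrable for a.e. $\nu$. This holds whenever $g_\nu\in L^1(\Gamma_-)$; see (11).

Finally, set

$$
N_\nu=\sum_{j=0}^\infty(s_\nu R_\nu K_\nu)^j,\qquad
H(x)=\int_0^\infty a_\nu\langle N_\nu\gamma_\nu\rangle(x)\,d\nu\in[0,\infty].
$$

The function $H$ depends only on the data, and it is linear and nondecreasing in $g$. Up to the factor $4\pi$, it is the power density that the body would absorb if it were held at temperature zero.

**Theorem 1.**

**(a)** A solution with $f(T)\in L^\infty(\Omega)$ exists if and only if $H\in L^\infty(\Omega)$.

**(b)** In particular, such a solution exists if $g_\nu(y,n)\le G_\nu(n)$ with $\int_0^\infty\sigma_\nu\langle G_\nu\rangle\,d\nu<\infty$.

**(c)** There is at most one solution with $f(T)\in L^1(\Omega)$. More generally, if $(T,I)$ and $(T',I')$ are such solutions for data $g\le g'$, then $T\le T'$ and $I\le I'$ a.e.

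Part (a) proves [1, Theorem 6.1] for every datum for which its conclusion is true, and without the $C^1$ assumption. As in that theorem, the coefficients depend on the frequency only. We do not treat the variants with dependence on $x$ or $T$ in [1, Remark 6.2] and [2].

## 3. Proof of Theorem 1

Inequalities between functions are meant almost everywhere. Joint measurability in $(x,n,\nu)$ is preserved at each step by Tonelli's theorem.

### The linear estimate

For $p\in\{1,\infty\}$, take the norm in $x$ first and then average over directions:

$$
\|u\|_p=\frac1{4\pi}\int_{\mathbb S^2}\|u(\cdot,n)\|_{L^p(\Omega)}\,dn. \tag{6}
$$

For a function $v$ of $x$ alone, this is the usual $L^p(\Omega)$ norm. Put

$$
Q_\nu v=a_\nu\langle N_\nu R_\nu v\rangle,\qquad \varepsilon_\nu=e^{-\sigma_\nu D}>0 .
$$

The operator $Q_\nu$ maps emitted power to reabsorbed power. Like $K_\nu$, $R_\nu$ and $N_\nu$, it is linear and preserves order.

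**Lemma 2.** For every $\nu$ and $p\in\{1,\infty\}$, the operator $s_\nu R_\nu K_\nu$ has norm less than $1$ for (6), and

$$
\|a_\nu\langle N_\nu u\rangle\|_p\le\sigma_\nu\|u\|_p,
\qquad
\|Q_\nu v\|_p\le(1-\varepsilon_\nu)\|v\|_p. \tag{7}
$$

*Proof.* Drop the index $\nu$. Let $\ell=\int_0^De^{-\sigma r}\,dr$, so that $s\ell\le\sigma\ell=1-\varepsilon<1$. Extend $u$ by zero outside $\Omega$. Translations preserve the $L^p(\mathbb R^3)$ norm, so Minkowski's integral inequality gives

$$
\|Ru(\cdot,n)\|_{L^p}\le\ell\,\|u(\cdot,n)\|_{L^p},\qquad
\|Ku(\cdot,n)\|_{L^p}\le\int_{\mathbb S^2}K(n,n')\,\|u(\cdot,n')\|_{L^p}\,dn' .
$$

It also gives $\|\langle u\rangle\|_p\le\|u\|_p$. Averaging the two displayed inequalities in $n$ and using (3), we get $\|Ru\|_p\le\ell\|u\|_p$ and $\|Ku\|_p\le\|u\|_p$. Hence $sRK$ has norm at most $s\ell<1$, and

$$
\|Nu\|_p\le\frac{\|u\|_p}{1-s\ell}.
$$

Since $\sigma\ell<1$, we have $a=\sigma-s\le\sigma(1-s\ell)$. This proves the first inequality in (7). The second follows by taking $u=Rv$. ∎

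### Reduction to one equation

The norm $\|\cdot\|_1$ is a multiple of the norm of $L^1(\Omega\times\mathbb S^2)$. By Lemma 2, if $E_\nu(T)$ is integrable, the first equation in (5) has exactly one integrable solution:

$$
I_\nu=N_\nu\gamma_\nu+N_\nu R_\nu E_\nu(T). \tag{8}
$$

The second equation in (5) then becomes

$$
f(T)=A[T],\qquad\text{where}\quad A[T]=H+\int_0^\infty Q_\nu E_\nu(T)\,d\nu. \tag{9}
$$

The map $A$ preserves order.

### Proof of (a) and (b)

By (9), every solution satisfies $H\le f(T)$. This proves necessity.

Conversely, let $H$ be bounded, and define

$$
L(t)=\int_0^\infty\varepsilon_\nu E_\nu(t)\,d\nu\le f(t).
$$

Since $f\not\equiv0$, we have $\varepsilon_\nu a_\nu>0$ on a set of positive measure. So $L(t)\to\infty$ as $t\to\infty$, by monotone convergence. Choose $M$ with $L(M)\ge\|H\|_\infty$. If $0\le T\le M$, then (7) with $p=\infty$ gives

$$
A[T]\le\|H\|_\infty+\int_0^\infty(1-\varepsilon_\nu)E_\nu(M)\,d\nu
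=\|H\|_\infty+f(M)-L(M)\le f(M).
$$

By induction, the sequence

$$
T_0=0,\qquad T_{k+1}=f^{-1}(A[T_k]) \tag{10}
$$

is nondecreasing and bounded by $M$. By continuity of $f$ and $E_\nu$ and by monotone convergence, its limit $T\le M$ satisfies (9). With $I$ given by (8), this proves (a).

Under the hypothesis of (b) we have $\gamma_\nu(x,n)\le G_\nu(n)$. So (7) gives $\|H\|_\infty\le\int_0^\infty\sigma_\nu\langle G_\nu\rangle\,d\nu<\infty$, and (a) applies.

### Proof of (c)

Let $v_\nu=(E_\nu(T)-E_\nu(T'))_+$. We have $H\le H'$ and $E_\nu(T)\le E_\nu(T')+v_\nu$, so (9) gives $f(T)\le f(T')+\int_0^\infty Q_\nu v_\nu\,d\nu$. Since every $E_\nu$ is nondecreasing,

$$
\int_0^\infty v_\nu\,d\nu=\big(f(T)-f(T')\big)_+\le\int_0^\infty Q_\nu v_\nu\,d\nu .
$$

Integrate over $\Omega$ and use (7) with $p=1$:

$$
\int_0^\infty\|v_\nu\|_1\,d\nu\le\int_0^\infty(1-\varepsilon_\nu)\|v_\nu\|_1\,d\nu .
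$$

The left side is at most $\|f(T)\|_1<\infty$, and $\varepsilon_\nu>0$ for every $\nu$. Hence $v_\nu=0$ for a.e. $\nu$. Thus $f(T)\le f(T')$, so $T\le T'$, and (8) gives $I\le I'$. When $g=g'$, exchanging the two solutions gives uniqueness. ∎

## 4. Complements

Nothing in this section is needed for Theorem 1.

### The other theorems of [1] on the temperature

**Corollary 3.**

1. Let $s_\nu=0$, and let $g=g_\nu(n)$ be integrable in $(\nu,n)$. Suppose either that $a_\nu$ is a positive constant, or that $0<\int a_\nu\,d\nu<\infty$ and $a_\nu^2g_\nu(n)$ is integrable. Then there is a solution with $T$ and $f(T)$ bounded. It is unique among solutions with $f(T)\in L^1$, and $T>0$ unless $a_\nu g_\nu=0$ a.e.

2. Let $s_\nu$ be arbitrary, and suppose $K_\nu1=1$, as is the case for symmetric kernels. If $g_\nu\le b_\nu$ for finite numbers $b_\nu$ with $\int a_\nu b_\nu\,d\nu<\infty$, then a solution with $f(T)\in L^\infty$ exists.

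3. Suppose $K_\nu1=1$ and $g_\nu=B_\nu(T_*)$ for a constant $T_*$. Then $(T_*,B_\nu(T_*))$ is the only solution with $f(T)\in L^1$.

*Proof.* 1. The function $f$ is finite because $\nu\mapsto B_\nu(t)$ is bounded and integrable. Since $a_\nu\le1+a_\nu^2$, the function $a_\nu g_\nu$ is integrable. Apply Theorem 1(b) and (c). Positivity follows from $f(T)\ge H\ge\int\varepsilon_\nu a_\nu\langle g_\nu\rangle\,d\nu$.

2. We have

$$
\gamma_\nu+s_\nu R_\nu K_\nu b_\nu\le e^{-\sigma_\nu\tau}b_\nu+(1-e^{-\sigma_\nu\tau})b_\nu=b_\nu .
$$

By induction, all partial sums of $N_\nu\gamma_\nu$ are at most $b_\nu$. Hence $H\le\int a_\nu b_\nu\,d\nu$, and Theorem 1(a) applies.

3. The given pair solves (5). Apply Theorem 1(c). ∎

For constant $a_\nu$, the function $f(t)$ is a multiple of $t^4$, so $f(T)\in L^1$ means $T\in L^4$. Thus part 1 gives [1, Theorems 3.1 and 3.2]. Part 3 gives [1, Theorem 5.3] for the coefficients of those two theorems, and extends it to scattering.

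### A condition on the data is needed

**Example 4.** Let $\Omega$ be the unit ball, with $a_\nu=1$ and $s_\nu=0$. Take $g_\nu(y,n)=e^{-\nu}/|y\times n|$, set to $0$ where $y\times n=0$. At every boundary point $y$,

$$
\int_0^\infty\!\!\int_{n\cdot y<0}g_\nu(y,n)\,dn\,d\nu=\pi^2 .
$$

However, $(x-\tau n)\times n=x\times n$, so

$$
H(x)\ge e^{-2}\big\langle|x\times n|^{-1}\big\rangle=\frac{\pi e^{-2}}{2|x|}.
$$

The radiation focuses at the centre, and no solution has $f(T)\in L^\infty$.

### Data of finite flux

If unbounded temperatures are allowed, finite incoming power is enough for existence. Let $n_y$ be the outer normal, which exists at a.e. $y\in\partial\Omega$, and put

$$
\Phi_\nu=\frac1{4\pi}\int_{\Gamma_-}g_\nu(y,n)\,|n\cdot n_y|\,dS(y)\,dn,
\qquad \Phi=\int_0^\infty\Phi_\nu\,d\nu .
$$

For fixed $n$, the substitution $x=y+rn$ has $dx=|n\cdot n_y|\,dS(y)\,dr$. Therefore

$$
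\|\gamma_\nu\|_1\le\Phi_\nu\int_0^De^{-\sigma_\nu r}\,dr. \tag{11}
$$

**Proposition 5.** If $\Phi<\infty$, then the iteration (10) converges a.e. to the temperature of a solution. If also $\bar\sigma=\sup_\nu\sigma_\nu<\infty$, then $\|f(T)\|_1\le e^{\bar\sigma D}\Phi$, so this solution lies in the uniqueness class of Theorem 1(c).

*Proof.* By (7) and (11), $\|H\|_1\le\Phi$. Using (7) again, we find by induction that each $f(T_k)$ is integrable, with

$$
\|f(T_{k+1})\|_1\le\Phi+\|f(T_k)\|_1-\|L(T_k)\|_1 .
$$

Since $T_k\le T_{k+1}$, this gives $\|L(T_k)\|_1\le\Phi$. As $L(t)\to\infty$, the limit $T=\lim T_k$ is finite a.e., and

$$
\int_0^\infty\varepsilon_\nu\|E_\nu(T)\|_1\,d\nu=\|L(T)\|_1\le\Phi .
$$

In particular, $E_\nu(T)$ is integrable for a.e. $\nu$. Monotone convergence gives (9), and (8) defines $I$. The last assertion follows from $f\le e^{\bar\sigma D}L$. ∎

### The distributional form of the flux condition

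Equation (2) is the flux condition as written in [1, (6.1)]. Suppose that $f(T)\in L^1$ and that $I$ is integrable in all variables, so that $\mathcal F=\iint nI_\nu\,dn\,d\nu$ belongs to $L^1(\Omega)$. For a.e. $\nu$, identity (4) holds in distributions. By (5), its right side is integrable in $(x,\nu)$ and has zero integral in $\nu$. Fubini's theorem then gives $\nabla\cdot\mathcal F=0$ in distributions.

For the solution of Theorem 1(a), the proof of Lemma 2 gives $\|N_\nu R_\nu E_\nu(T)\|_\infty\le B_\nu(M)$, which is integrable in $\nu$. By (8), $I$ is integrable in all variables as soon as $N_\nu\gamma_\nu$ is. This last condition is again necessary, because every solution satisfies $I_\nu\ge N_\nu\gamma_\nu$. It holds, for instance, when $\Phi<\infty$ and $s_\nu$ is bounded, by (11) and the inequality $1-s\ell\ge e^{-sD}$.
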